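\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Kummer Theory for Elliptic Curves]{Kummer Theory for Elliptic Curves via Homotheties and Isogenies}
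\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a non-torsion rational point on an elliptic curve $E$ over a number field $K$, with $\End_K(E)=\Z$. Lombardo and Tronto bounded explicitly the failure of maximality of the Kummer extensions attached to $\alpha$, and showed that for $K=\Q$ and $\alpha$ primitive modulo torsion there is an absolute bound. We give a short proof of both results, which treats curves with and without complex multiplication together. The only deep input for the absolute bound is the theorem of Mazur and Kenku on rational isogenies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $K$ be a number field, $E/K$ an elliptic curve and $\alpha\in E(K)$ a non-torsion point. For positive integers $N\mid M$ consider the torsion field and the Kummer extension
\[
K_M:=K(E[M]),\qquad K_{M,N}:=K(E[M],N^{-1}\alpha),
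\]
where $N^{-1}\alpha$ is the set of solutions of $N\beta=\alpha$ in $E(\Kbar)$. The degree $[K_{M,N}:K_M]$ divides $N^2$, and the ratio of the two is bounded as $M$ and $N$ vary; see for example \cite{Ribet} and \cite{Bertrand}. Lombardo and Tronto \cite[Theorems 1.1 and 1.2]{LT1} made the bound explicit when $\End_K(E)=\Z$, and proved that over $\Q$ it depends only on how divisible $\alpha$ is.

Their explicit bound rests on a study of the intersections of torsion fields and of the algebras generated by the $\ell$-adic images of Galois. Their uniform bound uses, besides Mazur's isogeny theorem, Arai's uniform open image theorem \cite{Arai} and Zywina's description of the possible images modulo large primes \cite{Zywina}. In \cite{LT2} they gave a more streamlined and effective proof of uniformity. It draws on classification results for $\ell$-adic images, such as \cite{RZB}, and needs a further argument for $\ell=3$. Both papers handle complex multiplication (CM) separately. The method was extended to subgroups of higher rank in \cite{Tronto}. For a non-CM curve and the powers of a single prime, Cerchia and Rouse \cite{CR} found a short proof of a bound in terms of homotheties and isogenies.

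We show here that a bound of this last kind holds for all $M$ and $N$, and that over $\Q$ the isogenies in turn control the homotheties. Both steps are elementary group theory. They use neither Arai's theorem nor any knowledge of which groups actually occur as images of Galois, beyond the bound on isogenies.

\subsection{Main results}\label{subsec:results}
Write $H_{\ell^\infty}\subseteq\GL_2(\Z_\ell)$ for the image of the $\ell$-adic representation of $E/K$. We call a finite subgroup of $E(\Kbar)$ \emph{rational} if it is stable under $\gal(\Kbar\mid K)$. The bounds involve three quantities:
\begin{itemize}
\item $d$, the largest integer dividing the class of $\alpha$ in $E(K)/E(K)_{\operatorname{tors}}$;
\item $D$, the least common multiple of the orders of the rational cyclic subgroups of $E$;
\item $r:=\prod_\ell\ell^{r_\ell}$, where $r_\ell$ is the least $\ell$-adic valuation of $\lambda^2-1$ as $\lambda$ ranges over the homotheties in $H_{\ell^\infty}$.
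\end{itemize}
Notice that the $\ell$-parts of $D$ and $r$ are determined by $H_{\ell^\infty}$. The next two statements are therefore the two main theorems of \cite{LT1}, with specific constants.

\begin{thm}\label{thm:Main}
If $\End_K(E)=\Z$, then $D$ and $r$ are finite, and for all positive integers $N\mid M$
\[
\frac{N^2}{[K_{M,N}:K_M]}\quad\text{divides}\quad d^2r^4D.
\]
\end{thm}

\begin{thm}\label{thm:Uniform}
Put $C:=2^{32}\cdot3^{12}\cdot\lcm(1,2,\dots,163)^{21}$. For every elliptic curve $E/\Q$, every non-torsion point $\alpha\in E(\Q)$ and all positive integers $N\mid M$,
\[
\frac{N^2}{[\Q_{M,N}:\Q_M]}\quad\text{divides}\quad d^2C.
\]
In particular, the ratio divides $C$ if no integer greater than $1$ divides the class of $\alpha$ in $E(\Q)/E(\Q)_{\operatorname{tors}}$.
\end{thm}

We have not tried to make $C$ small; a much better numerical value is obtained in \cite[Theorem 6.5]{LT2}.

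\subsection{Structure of the paper}
In Section \ref{sec:Preliminaries} we reduce the problem to bounding the exponent of a cohomology group. Section \ref{sec:Torsion} states the classical results that we quote. In Section \ref{sec:Cohomology} we bound the exponent and prove Theorem \ref{thm:Main}. The interaction between different primes is handled there by passing to a Sylow subgroup. In Section \ref{sec:Uniform} we bound $r$ in terms of $D$ when $K=\Q$, which gives Theorem \ref{thm:Uniform}.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Notation and definitions}
Throughout, $\ell$ and $p$ are primes, $v_\ell$ is the $\ell$-adic valuation, and $\exp A$ is the exponent of a finite group $A$. We identify a scalar with the corresponding homothety, so that $1$ also denotes the identity matrix. After compatible choices of bases, $H_M:=\gal(K_M\mid K)$ is a subgroup of $\GL_2(\Z/M\Z)$, and the closed subgroup $H_{\ell^\infty}$ of $\GL_2(\Z_\ell)$ surjects onto each $H_{\ell^a}$.

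\subsection{The Kummer representation}
The following reduction is a version at finite level of the argument in \cite[Section 2]{CR}. The use of cohomology in this context goes back to Bashmakov and Ribet, see \cite{Ribet}.

\begin{lem}\label{lem:Reduction}
Let $N\mid M$. There are divisors $n$ and $m$ of $N$ such that
\[
\frac{N^2}{[K_{M,N}:K_M]}=n^2m,
\]
the curve $E$ has a rational cyclic subgroup of order $m$, and $n$ divides $d\cdot\exp H^1(H_M,E[n])$.
\end{lem}

\begin{proof}
Choose $\beta\in N^{-1}\alpha$. Since $E[N]\subseteq E(K_M)$, the map
\[
\kappa:\gal(\Kbar\mid K_M)\to E[N],\qquad\sigma\mapsto\sigma\beta-\beta
\]
is a homomorphism, independent of $\beta$, with kernel $\gal(\Kbar\mid K_{M,N})$. Its image $V$ thus has order $[K_{M,N}:K_M]$. It is a rational subgroup, because $\rho\kappa(\sigma)=\kappa(\rho\sigma\rho^{-1})$ for $\rho\in\gal(\Kbar\mid K)$.

By the theory of elementary divisors we have $V=\langle nT_1,nmT_2\rangle$ for some basis $T_1,T_2$ of $E[N]$ and some positive integers $n,m$ with $nm\mid N$. Then $V$ has index $n^2m$ in $E[N]$, and $\frac{N}{nm}V$ is a rational cyclic subgroup of order $m$.

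As $\frac NnV=0$, the point $\gamma:=\frac Nn\beta$ is defined over $K_M$, and it satisfies $n\gamma=\alpha$. Hence $\sigma\mapsto\sigma\gamma-\gamma$ is a cocycle $H_M\to E[n]$. Its multiple by $f:=\exp H^1(H_M,E[n])$ is the coboundary of some $T\in E[n]$, which means that $f\gamma-T\in E(K)$. So $f\alpha=n(f\gamma-T)$ lies in $nE(K)$. In the free abelian group $E(K)/E(K)_{\operatorname{tors}}$ the class of $f\alpha$ is $fd$ times a primitive vector, and therefore $n\mid fd$.
\end{proof}

\section{Properties of the torsion representation}\label{sec:Torsion}

This section collects the results that we use without proof. The first two serve only to show that the constant in Theorem \ref{thm:Main} is finite.

\begin{thm}[Serre {\cite[\S4.4 and \S4.5]{Serre}}]\label{thm:Serre}
For every elliptic curve $E/K$, the image $H_\infty\subseteq\GL_2(\hat\Z)$ of the adelic representation contains an open subgroup of the group of homotheties $\hat\Z^\times$.
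\end{thm}

More precisely, Serre shows that $H_\infty$ is open in $\GL_2(\hat\Z)$ if $E$ has no CM over $\Kbar$, and that otherwise it contains an open subgroup of $(\End_{\Kbar}(E)\otimes\hat\Z)^\times$.

\begin{thm}[Shafarevich, see {\cite[Corollary IX.6.2]{Silverman}}]\label{thm:Shafarevich}
Up to $K$-isomorphism, only finitely many elliptic curves are $K$-isogenous to $E$.
\end{thm}

\begin{cor}\label{cor:Finite}
If $\End_K(E)=\Z$, then $r$ and $D$ are finite.
\end{cor}

\begin{proof}
By Theorem \ref{thm:Serre} every $r_\ell$ is finite, and for all large $\ell$ the group $H_{\ell^\infty}$ contains the homothety $2$, so that $r_\ell=0$.

Every rational cyclic subgroup is the kernel of a $K$-isogeny from $E$ to one of the finitely many curves $E'$ of Theorem \ref{thm:Shafarevich}. Each group $\Hom_K(E,E')$ embeds in $\End_K(E)=\Z$, so it is infinite cyclic, and only its two generators can have cyclic kernel. Hence there are finitely many rational cyclic subgroups.
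\end{proof}

For Theorem \ref{thm:Uniform} we need the following two results instead.

\begin{thm}[Mazur \cite{Mazur}, Kenku \cite{Kenku}]\label{thm:Mazur}
A rational cyclic subgroup of an elliptic curve over $\Q$ has order at most $163$.
\end{thm}

\begin{thm}[Dickson, see {\cite[\S\S2.4--2.6]{Serre}}]\label{thm:Dickson}
If a subgroup of $\GL_2(\F_\ell)$ acts irreducibly on $\F_\ell^2$, then its image in $\PGL_2(\F_\ell)$ is cyclic, dihedral, or isomorphic to one of $A_4$, $S_4$, $A_5$, $\PSL_2(\F_\ell)$ and $\PGL_2(\F_\ell)$.
\end{thm}

\section{Bounds on cohomology groups}\label{sec:Cohomology}

Our goal in this section is to show that $r^2$ kills $H^1(H_M,E[n])$. By Sah's lemma \cite{Sah}, a central element of $H_M$ acting on $E[\ell^k]$ as a scalar $\lambda$ would force $\lambda-1$ to kill $H^1(H_M,E[\ell^k])$. The difficulty is that an $\ell$-adic homothety need not lift to a central element of $H_M$. As in \cite[Section 7]{LT1}, we deal with this by letting a power of a lift act on the squares in the kernel of the projection to the $\ell$-part. The new point is that it is enough to do so on a Sylow $\ell$-subgroup of that kernel, where the following lemma applies whatever the images of Galois at the other primes are.

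\begin{lem}\label{lem:Squares}
Let $p\neq\ell$, let $Q\subseteq\GL_2(\F_p)$ be an $\ell$-group, and let $z\in\GL_2(\F_p)$ normalise $Q$. Then $z^2$ commutes with $x^2$ for every $x\in Q$.
\end{lem}

\begin{proof}
We may assume that $x^2$ is not a scalar. The image of $Q$ in $\PGL_2(\F_p)$ is then a nontrivial $\ell$-group, so it has nontrivial centre: some non-scalar $y\in Q$ commutes with all of $Q$ up to scalars. Having order prime to $p$, the matrix $y$ has exactly two eigenlines in $\overline{\F}_p^{\,2}$. The group $Q$ permutes these two lines, so the square of any element of $Q$ preserves both. They are therefore the eigenlines of the non-scalar matrix $x^2$, and also those of $zx^2z^{-1}=(zxz^{-1})^2$. It follows that $z$ permutes them. Thus $z^2$ and $x^2$ are diagonal in the same basis.
\end{proof}

\begin{prop}\label{prop:Cohomology}
Let $\lambda$ be a homothety in $H_{\ell^\infty}$. If $\ell^k\mid M$, then $(\lambda^2-1)^2$ kills $H^1(H_M,E[\ell^k])$.
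\end{prop}

\begin{proof}
Let $a=v_\ell(M)$, let $J$ be the kernel of $H_M\to H_{\ell^a}$, and let $P$ be a Sylow $\ell$-subgroup of $J$. By the Frattini argument the normaliser of $P$ in $H_M$ surjects onto $H_M/J=H_{\ell^a}$. We can therefore choose $z\in H_M$ that normalises $P$ and acts on $E[\ell^a]$ as $\lambda$.

We claim that $z^2$ commutes with $x^2$ for all $x\in P$. Their commutator lies in $P$, so it has $\ell$-power order and is trivial modulo $\ell^a$. For every other prime $p\mid M$ it is trivial modulo $p$ by Lemma \ref{lem:Squares}. It is then trivial modulo $p^{v_p(M)}$ as well, because the kernel of $\GL_2(\Z/p^{v_p(M)}\Z)\to\GL_2(\F_p)$ is a $p$-group. This proves the claim.

Now let $\xi:H_M\to E[\ell^k]$ be a cocycle. Since $J$ acts trivially on $E[\ell^k]$, the restriction of $\xi$ to $J$ is a homomorphism, and $\xi(gxg^{-1})=g\xi(x)$ for $g\in H_M$ and $x\in J$. For $x\in P$ the claim gives
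\[
2\xi(x)=\xi(x^2)=\xi(z^2x^2z^{-2})=2\lambda^2\xi(x).
\]
As $\xi(J)$ is an $\ell$-group, it equals $\xi(P)$. Hence the cocycle $\eta:=2(\lambda^2-1)\xi$ vanishes on $J$, and so it is constant on the cosets of $J$. Since $z$ is central modulo $J$, we have $\eta(zg)=\eta(gz)$ for every $g\in H_M$, that is,
\[
(\lambda-1)\eta(g)=g\eta(z)-\eta(z).
\]
Thus $2(\lambda-1)(\lambda^2-1)\xi$ is a coboundary. This suffices, because $2$ divides $\lambda+1$ in $\Z_\ell$.
\end{proof}

The first of the two main theorems follows at once.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Corollary \ref{cor:Finite}, $r$ and $D$ are finite. Let $n$ and $m$ be as in Lemma \ref{lem:Reduction}, so that $m\mid D$. Applying Proposition \ref{prop:Cohomology} to each primary component of $E[n]$, we see that $r^2$ kills $H^1(H_M,E[n])$. Hence $n\mid dr^2$, and $n^2m$ divides $d^2r^4D$.
\end{proof}

\begin{rem}\label{rem:Effective}
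Like the constant of \cite{LT1}, the integer $d^2r^4D$ can be bounded effectively in terms of $[K:\Q]$ and of the heights of $E$ and $\alpha$.
\begin{itemize}
\item Let $I:=[\hat\Z^\times:\hat\Z^\times\cap H_\infty]$. Then $H_{\ell^\infty}$ contains $\mu^I$ for all $\mu\in\Z_\ell^\times$. Taking for $\mu$ a primitive root gives $r_\ell=0$ unless $\ell-1$ divides $2I$, and taking $\mu=1+2\ell$ gives $r_\ell\leq v_\ell(4\ell I)$. The index $I$ is bounded effectively in \cite{Lom1} for non-CM curves and in \cite{Lom2} for CM curves.
\item By the proof of Corollary \ref{cor:Finite}, a $K$-isogeny $E\to E'$ with cyclic kernel has minimal degree among the $K$-isogenies $E\to E'$. So $D$ is bounded by means of the isogeny estimate \cite[Th\'eor\`eme 1.4]{GR}.
\item If $\beta\in E(K)$ is such that $\alpha-d\beta$ is torsion, then $\beta,2\beta,\dots,d\beta$ are distinct points of $E(K)$ whose canonical height is at most that of $\alpha$. The number of such points is effectively bounded by Northcott's theorem.
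\end{itemize}
\end{rem}

\section{Uniform bounds over the rationals}\label{sec:Uniform}

From now on $K=\Q$, so that $D$ divides $\lcm(1,2,\dots,163)$ by Theorem \ref{thm:Mazur}. We shall prove:

\begin{thm}\label{thm:Homotheties}
Let $E/\Q$ be an elliptic curve and let $\ell$ be a prime.
\begin{enumerate}
\item If $\ell\nmid6D$, then $r_\ell=0$.
\item In all cases $r_\ell\leq v_\ell(32\,\ell^3D^2)$.
\end{enumerate}
\end{thm}

The uniform bound is a direct consequence.

\begin{proof}[Proof of Theorem \ref{thm:Uniform}]
By Theorem \ref{thm:Homotheties}, $r$ divides $32(6D)^3D^2=2^83^3D^5$. In particular $r$ and $D$ are finite, with no appeal to Corollary \ref{cor:Finite}. As in the proof of Theorem \ref{thm:Main}, the ratio $N^2/[\Q_{M,N}:\Q_M]$ divides $d^2r^4D$. This divides $2^{32}3^{12}d^2D^{21}$, which divides $d^2C$.
\end{proof}

For the rest of the paper we fix $\ell$ and write $H:=H_{\ell^\infty}$. By the Weil pairing, the determinant of the $\ell$-adic representation is the cyclotomic character. Hence $\det H=\Z_\ell^\times$, and complex conjugation gives an element $c\in H$ with $c^2=1$ and $\det c=-1$.

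\subsection{Primes not dividing \texorpdfstring{$6D$}{6D}}
For these primes we use Dickson's classification in the usual way; compare \cite[Section 2]{David} and, for the lifting step, \cite[Section 3.3]{LT1}.

\begin{proof}[Proof of Theorem \ref{thm:Homotheties}(1)]
Since $\ell\nmid D$, the group $H_\ell$ acts irreducibly on $E[\ell]$. Let $\Lambda$ be its subgroup of homotheties. If $H_\ell/\Lambda$ were cyclic, then $H_\ell$ would be abelian and would preserve the two eigenlines of $c$ in $E[\ell]$. So $H_\ell/\Lambda$ is one of the other groups in Theorem \ref{thm:Dickson}, none of which has a cyclic quotient of order greater than $3$. On the other hand, the determinant maps $H_\ell/\Lambda$ onto the cyclic group $\F_\ell^\times/\Lambda^2$. As $\ell-1>3$, some $\mu\in\Lambda$ satisfies $\mu^2\neq1$.

Let $\lambda\in\Z_\ell^\times$ be the Teichm\"uller lift of $\mu$, and let $h\in H$ reduce to $\mu$. Since $\lambda^{-1}h\equiv1\pmod\ell$, the powers $h^{\ell^j}=\lambda(\lambda^{-1}h)^{\ell^j}$ tend to $\lambda$. Thus $\lambda\in H$ and $v_\ell(\lambda^2-1)=0$.
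\end{proof}

\subsection{Linear combinations of conjugates}
For part (2) we first find a linear combination of conjugations that turns every matrix into a scalar. Conjugates by $c$ and by a second element are also used to produce homotheties in \cite[Section 3.1]{LT2}, for odd $\ell$ and under hypotheses on $H_\ell$.

\begin{lem}\label{lem:Average}
There are $h_1,\dots,h_6\in H$ and $a_1,\dots,a_6\in\Z_\ell$ such that $e:=\sum_ia_i$ satisfies $v_\ell(e)\leq v_\ell(8D^2)$ and
\[
2\sum_ia_i\,h_iXh_i^{-1}=e\tr(X)\qquad\text{for all }X\in\Mat_2(\Z_\ell).
\]
\end{lem}

\begin{proof}
Let $P_+,P_-\in\Z_\ell^2$ be primitive eigenvectors of $c$ for the eigenvalues $1$ and $-1$, and let $k=v_\ell(D)+1$. Each of the two vectors generates a cyclic subgroup of order $\ell^k$ in $E[\ell^k]$, and by definition of $D$ neither subgroup is stable under $H$. A group is never the union of two proper subgroups, so some $g\in H$ stabilises neither. This means that $\det(P_+,gP_+)$ and $\det(gP_-,P_-)$ are both nonzero modulo $\ell^k$.

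We now write matrices in the basis $P_+,P_-$ of $\Q_\ell^2$, so that $c=\operatorname{diag}(1,-1)$ and $g=(g_{ij})$. The two determinants above are $g_{21}\det(P_+,P_-)$ and $g_{12}\det(P_+,P_-)$. Since $\det(P_+,P_-)\in\Z_\ell$, both $g_{21}$ and $g_{12}$ have valuation at most $v_\ell(D)$. A direct computation shows that the diagonal entries of $gcg^{-1}$ are $\tau/2$ and $-\tau/2$, where
\[
\tau:=\tr(cgcg^{-1})=2+\frac{4g_{12}g_{21}}{\det g}.
\]
Notice that $\tau\in\Z_\ell$, since it is the trace of an element of $H$.

The matrix $\pi(X):=X+cXc^{-1}$ is twice the diagonal part of $X$, so it is a $\Q_\ell$-linear combination of $1$ and $c$. The linear map $Y\mapsto\pi(gYg^{-1})-\tau Y$ sends $1$ to a scalar and $c$ to $0$. Therefore
\[
\pi\bigl(g\,\pi(X)\,g^{-1}\bigr)-\tau\,\pi(X)
\]
is a scalar for every $X$. It equals $\sum_ia_ih_iXh_i^{-1}$ with
\[
(h_i)=(g,\ gc,\ cg,\ cgc,\ 1,\ c),\qquad(a_i)=(1,\ 1,\ 1,\ 1,\ -\tau,\ -\tau),
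\]
and taking traces shows that this scalar is $e\tr(X)/2$. Finally, $e=4-2\tau=-8g_{12}g_{21}/\det g$ has valuation at most $v_\ell(8D^2)$.
\end{proof}

To apply this we must be able to form linear combinations inside a group. Near the identity and up to homotheties, the Cayley--Hamilton theorem allows us to do so. The next lemma is in the spirit of Pink's description of the pro-$\ell$ subgroups of $\SL_2$ for odd $\ell$ \cite{Pink}, but its proof is direct and includes $\ell=2$. Set
\[
U:=1+\ell^2\Mat_2(\Z_\ell),\qquad Z:=1+\ell^2\Z_\ell\subseteq U.
\]

\begin{lem}\label{lem:Linear}
Let $\Gamma$ be a closed subgroup of $U$ containing $Z$.
\begin{enumerate}
\item Let $X\in\ell^2\Mat_2(\Z_\ell)$, and suppose that $1+t_0X\in\Gamma$ for some nonzero $t_0\in\Z_\ell$ of valuation $w$. Then $\Gamma$ contains $1+tX$ for all $t\in\ell^w\Z_\ell$, and it contains $(1+X)^{\ell^w}$.
\item For any finite families $\gamma_i\in\Gamma$ and $a_i\in\Z_\ell$ we have $1+2\sum_ia_i(\gamma_i-1)\in\Gamma$.
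\end{enumerate}
\end{lem}

\begin{proof}
(1) For $s,t\in\Z_\ell$, the identity $X^2=\tr(X)X-\det X$ gives
\[
(1+sX)(1+tX)=(1-st\det X)\bigl(1+(s*t)X\bigr),
\]
where the first factor on the right lies in $Z$ and
\begin{equation}\label{eq:Law}
s*t:=\frac{s+t+st\tr X}{1-st\det X}\equiv s+t\pmod{\ell^2st}.
\end{equation}
By iteration, $(1+tX)^\ell\in Z\cdot(1+t'X)$ with $t'\equiv\ell t\pmod{\ell^2t}$. Consequently, for $t\neq0$ and $j\geq0$,
\begin{equation}\label{eq:Power}
(1+tX)^{\ell^j}\in Z\cdot(1+t''X)\quad\text{for some $t''$ with }v_\ell(t'')=v_\ell(t)+j.
\end{equation}

The set $A:=\{t\in\Z_\ell\mid1+tX\in\Gamma\}$ is closed, contains $0$ and is stable under $*$. By \eqref{eq:Power} applied to $t_0$, it contains an element $t_j$ of valuation $w+j$ for every $j\geq0$. By \eqref{eq:Law} we have $s*t_j\equiv s+t_j\pmod{\ell^{w+j+1}}$. Starting from $0$ and applying the maps $s\mapsto s*t_j$ for $j=0,1,2,\dots$, each at most $\ell-1$ times, we can thus match the $\ell$-adic digits of any given element of $\ell^w\Z_\ell$ one after the other. Hence $\ell^w\Z_\ell\subseteq A$. The last assertion follows from \eqref{eq:Power} with $t=1$ and $j=w$.

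(2) Let $L:=\{\gamma-1\mid\gamma\in\Gamma\}$. By (1) with $t_0=1$, the set $L$ is stable under multiplication by $\Z_\ell$. If $X,Y\in L$, then $\Gamma$ contains $x:=1-X$ and $y:=1+Y$, and therefore also
\[
x\bigl(1+2(x^{-1}y-1)\bigr)=2y-x=1+X+2Y.
\]
So $L+2L\subseteq L$, and the statement follows by induction on the number of terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Homotheties}(2)}
Let $S:=H\cap U\cap\SL_2(\Z_\ell)$ and $\Gamma:=ZS$, which is a compact subgroup of $U$. Choose $h\in H$ with $\det h=1+2\ell$ and put $u:=h^{\ell^2(\ell^2-1)}$. The exponent of $\GL_2(\F_\ell)$ divides $\ell(\ell^2-1)$, so that of $\GL_2(\Z/\ell^2\Z)$ divides $\ell^2(\ell^2-1)$, and $u\in H\cap U$.

Let $h_i$, $a_i$ and $e$ be as in Lemma \ref{lem:Average}, and let $t:=\tr(u^{-1})$. Since $U$ is normal in $\GL_2(\Z_\ell)$, the commutators $uh_iu^{-1}h_i^{-1}$ lie in $S$. By Lemma \ref{lem:Linear}(2), and by Lemma \ref{lem:Average} with $X=u^{-1}$, the group $\Gamma$ contains
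\begin{align*}
1+2\sum_ia_i\bigl(uh_iu^{-1}h_i^{-1}-1\bigr)&=1-2e+et\,u\\
&=\bigl(1+e(t-2)\bigr)+et\,(u-1).
\end{align*}
As $t\equiv2\pmod{\ell^2}$, we have $v_\ell(t)=v_\ell(2)$, and the scalar $1+e(t-2)$ lies in $Z$. Dividing by this scalar, we find that $1+t_0(u-1)\in\Gamma$ for some $t_0$ of valuation
\[
w:=v_\ell(2e)\leq v_\ell(16D^2).
\]
Lemma \ref{lem:Linear}(1) now gives $u^{\ell^w}\in\Gamma$, say $u^{\ell^w}=\lambda s$ with $\lambda\in Z$ and $s\in S$. Since $u$ and $s$ belong to $H$, so does the homothety $\lambda$. Taking determinants we obtain $\lambda^2=(1+2\ell)^{\ell^{w+2}(\ell^2-1)}$, and hence
\[
r_\ell\leq v_\ell(\lambda^2-1)=v_\ell(2\ell)+w+2\leq v_\ell(32\,\ell^3D^2),
\]
as required. \qed

\end{document}
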